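\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\spec}{\mathop{\mathrm{Spec}}}
\newcommand{\ideal}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A counting proof of geometric delineability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rizeng Chen's geometric algorithm for cylindrical algebraic decomposition rests on one theorem: over a semi-algebraically connected set where the geometric fiber cardinality is constant, the real points of a finite free cylindrical projection form continuous semi-algebraic sections. We prove this theorem, over every real closed field, from one inequality and the pigeonhole principle. The proof needs neither Hermite quadratic forms nor the theorem on continuity of roots, and it never tracks a multiplicity.
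\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Background.}
A cylindrical algebraic decomposition is built one coordinate at a time. Each step requires the real solutions above a cell to form finitely many continuous graphs. Collins showed that this holds for a polynomial whose degree and number of distinct complex roots are constant on the cell \cite[Theorem 1]{Col75}. Chen extended the criterion to finite free cylindrical projections of real varieties \cite[Theorem 5.7]{Che23}, and based on it an algorithm that uses all available equations.

\bigskip
\noindent\textbf{Challenge.}
The hypothesis counts complex points, while the conclusion describes the motion of real points. One must prevent real points from appearing, disappearing or jumping. The ground field may be non-archimedean, so compactness and contour integration are not directly available.

\bigskip
\noindent\textbf{Previous Results.}
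Chen first shows that the number of real points is constant, by comparing the rank and the signature of a Hermite quadratic form. The classical argument for one polynomial is shorter and uses complex conjugation instead; see \cite[Section 5.1]{BPR06}, or \cite[Lemma 6.1]{Li26} for a compact recent version. Both arguments rely on the following theorem \cite[Theorem 5.12]{BPR06}.
\begin{quote}
\emph{Continuity of Roots.} Surround the distinct roots of a monic polynomial by disjoint open disks. After a small enough change of the coefficients, each disk contains the same number of roots as before, counted with multiplicity.
\end{quote}
Once this is granted, the classical argument is brief. Most of the work lies in the quoted theorem, and specifically in its treatment of multiple roots.

\bigskip
\noindent\textbf{Contribution.}
We show that this work is unnecessary. It is enough to know that each disk keeps \emph{at least one} root, which is immediate: if $|f(z)|=\prod_{j=1}^d|z-w_j|$ is less than $\varepsilon^d$, then some factor is less than $\varepsilon$. By hypothesis there are only as many distinct roots as disks. So each disk contains exactly one, and none lies elsewhere. Conjugation then tells which roots are real.

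The inequality and the conjugation argument are both classical, and Section~\ref{sec-analysis} gives their sources. Our point is that, joined by the count, they already prove the whole theorem.

\bigskip
\noindent\textbf{Assumptions.}
Throughout, $R$ is a real closed field and $C=R[\sqrt{-1}]$ is its algebraic closure. The modulus $|z|=\sqrt{z\overline z}\in R$ is multiplicative and satisfies the triangle inequality. For $\varepsilon>0$ in $R$ we put $D(z,\varepsilon)=\{w\in C: |w-z|<\varepsilon\}$. Topological terms refer to the Euclidean topology. A semi-algebraic set is \emph{semi-algebraically connected} if it is not the disjoint union of two non-empty, relatively open, semi-algebraic subsets.

Beyond these basic notions we use only the Tarski--Seidenberg theorem: \emph{a coordinate projection of a semi-algebraic set is semi-algebraic} \cite[Theorem 2.2.1]{BCR98}. As in the earlier proofs, it serves only to recognize certain sets as semi-algebraic.

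\bigskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec-problem} states the theorem and Section~\ref{sec-proof} contains its entire proof. Section~\ref{sec-more} recovers two companion results of \cite{Che23} by the same method. Section~\ref{sec-analysis} compares the proof with earlier ones.

\section{Problem Statement}\label{sec-problem}

An \textbf{affine $R$-variety} is the spectrum of a finitely generated $R$-algebra. It need not be reduced or irreducible.

\begin{definition}
A morphism $\pi:X=\spec B\to Y=\spec A$ of affine $R$-varieties is a \textbf{cylindrical projection} if it is a closed immersion $X\hookrightarrow Y\times_R\mathbb A^1_R$ followed by the projection to $Y$. Equivalently, $B=A[x]/J$ for an ideal $J$. It is \textbf{finite free} if $B$ is a free $A$-module of finite rank.
\end{definition}

Fix a finite free cylindrical projection, and let $d$ be the rank of $B$. Choosing generators of $A$ identifies $Y(R)$ and $X(R)$ with algebraic subsets of $R^n$ and $R^n\times R$. For $y\in Y(R)$ and $h\in A[x]$, let $h_y\in R[x]$ be obtained by evaluating the coefficients of $h$ at $y$. Put $J_y=\{h_y:h\in J\}$ and
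$$F(y)=\{z\in C: h_y(z)=0\text{ for all }h\in J\}.$$
The fiber of $\pi$ over $y$ is the spectrum of $B\otimes_A R=R[x]/J_y$. Hence $F(y)$ is the set of points of the \textbf{geometric fiber} $X_{\overline y}$. It is finite and stable under conjugation. The \textbf{real fiber} over $y$ is $\{y\}\times(F(y)\cap R)$.

\begin{theorem}[Geometric Delineability, {\cite[Theorem 5.7]{Che23}}]\label{thm-main}
Let $\pi:X\to Y$ be a finite free cylindrical projection of affine $R$-varieties. Assume that $\#X_{\overline y}$ is constant as $y$ ranges over a semi-algebraically connected semi-algebraic set $S\subseteq Y(R)$. Then there are $l\geq0$ and continuous semi-algebraic functions $\theta_1<\cdots<\theta_l$ from $S$ to $R$ such that
$$F(y)\cap R=\{\theta_1(y),\ldots,\theta_l(y)\}\qquad\text{for all }y\in S.$$
In other words, the maps $\xi_i(y)=(y,\theta_i(y))$ are continuous semi-algebraic sections of $\pi$ over $S$, and their values make up each real fiber.
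\end{theorem}

\section{Delineability by Counting}\label{sec-proof}

Freeness is used only to see that a point of a geometric fiber cannot disappear.

\begin{lemma}[Persistence]\label{lem-persist}
Let $a\in Y(R)$, $z\in F(a)$ and $\varepsilon>0$. Then $F(y)$ meets $D(z,\varepsilon)$ for all $y\in Y(R)$ near $a$.
\end{lemma}

\begin{proof}
Let $f\in A[x]$ be the characteristic polynomial of multiplication by $x$ on the free $A$-module $B$. Then $f_y$ is the characteristic polynomial of multiplication by $x$ on $R[x]/J_y$, which is the monic generator of $J_y$ (companion matrix). So $f_y=\prod_{j=1}^d(x-w_j)$ with $F(y)=\{w_1,\ldots,w_d\}$, repetitions allowed.

The map $y\mapsto f_y(z)$ is a polynomial function that vanishes at $a$. Thus, for $y$ near $a$,
$$\prod_{j=1}^d|z-w_j|=|f_y(z)|<\varepsilon^d,$$
and one of the factors is less than $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
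\textit{Step 1. Match nearby fibers.}
Fix $a\in S$. Take any $\varepsilon>0$ so small that distinct points of $F(a)$ are at least $2\varepsilon$ apart. The disks $D(z,\varepsilon)$ with $z\in F(a)$ are then disjoint. By Lemma~\ref{lem-persist}, all of them meet $F(y)$ when $y\in S$ is near $a$. Since $\#F(y)=\#F(a)$, the disk $D(z,\varepsilon)$ contains exactly one point $\sigma_y(z)$ of $F(y)$, and
$$\sigma_y:F(a)\to F(y)$$
is a bijection.

\smallskip
\textit{Step 2. Restrict to real points.}
The point $\overline{\sigma_y(z)}$ lies in $F(y)\cap D(\overline z,\varepsilon)$, so it equals $\sigma_y(\overline z)$. As $\sigma_y$ is injective, $\sigma_y(z)$ is real if and only if $z$ is real. For real $z<z'$ in $F(a)$ we have
$$\sigma_y(z)<z+\varepsilon\leq z'-\varepsilon<\sigma_y(z').$$
Hence $F(y)\cap R$ and $F(a)\cap R$ have the same cardinality, and their $i$-th smallest elements differ by less than $\varepsilon$.

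\smallskip
\textit{Step 3. Use connectedness.}
For $m\geq0$ consider the semi-algebraic set
$$T_m=\{(y,t_1,\ldots,t_m)\in S\times R^m: t_1<\cdots<t_m,\ (y,t_j)\in X(R)\text{ for all }j\}.$$
The set $S_m=\{y\in S:\#(F(y)\cap R)=m\}$ is the projection of $T_m$ to $S$ minus that of $T_{m+1}$, so it is semi-algebraic. It is open in $S$ by Step 2. The sets $S_0,\ldots,S_d$ partition $S$, so $S=S_l$ for some $l$.

Let $\theta_i(y)$ be the $i$-th smallest element of $F(y)\cap R$, for $1\leq i\leq l$. The graph of $\theta_i$ is the projection of $T_l$ to the coordinates $(y,t_i)$, so $\theta_i$ is semi-algebraic. It is continuous by Step 2, because $a$ was arbitrary and $\varepsilon$ arbitrarily small.
\end{proof}

\begin{example}[The Two Hypotheses]
Let $Y=\spec R[y]$ and $S=R$.

For $J=\ideal{x^2-y}$ the projection is finite free, and the point $0\in F(0)$ persists. But nearby geometric fibers have two points, so the count in Step 1 fails. The number of real points changes at $y=0$.

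For $J=\ideal{x^2-y^2}\cdot\ideal{y,x-1}$ the projection is finite but not free. Every geometric fiber has two points: $F(0)=\{0,1\}$, and $F(y)=\{\pm y\}$ for $y\neq0$. Now the point $1\in F(0)$ does not persist, and no continuous section passes through it.
\end{example}

\section{Multiplicities and Closed Subschemes}\label{sec-more}

Continuity of Roots has two further uses in \cite{Che23}. It gives the constant multiplicities in Collins's theorem \cite[Corollary 5.9]{Che23}, and it handles intersections of varieties in the algorithm \cite[Theorem 5.14]{Che23}. The bijections $\sigma_y$ yield both results, so nothing is lost by avoiding it.

\begin{corollary}\label{cor-more}
Keep the hypotheses of Theorem~\ref{thm-main}, and let $f$ be the characteristic polynomial from the proof of Lemma~\ref{lem-persist}.
\begin{enumerate}
\item The multiplicity of $\theta_i(y)$ as a root of $f_y$ is independent of $y\in S$. So is the multiset of multiplicities of all roots of $f_y$ in $C$.
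\item Let $Z\subseteq X$ be a closed subscheme that is also finite free over $Y$. Then $\#Z_{\overline y}$ is constant on $S$, and each $\xi_i(S)$ is either contained in $Z(R)$ or disjoint from it.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $a\in S$ and let $z\in F(a)$. Shrinking $\varepsilon$ in Step 1 does not change $\sigma_y$ for $y$ close enough to $a$, so $\sigma_y(z)\to z$ as $y\to a$ in $S$. Therefore, for every $h\in A[x]$,
\begin{equation}\label{eq-open}
h_a(z)\neq0\quad\Longrightarrow\quad h_y(\sigma_y(z))\neq0\ \text{ for all $y\in S$ near $a$}.
\end{equation}

For (1), let $\mu$ be the multiplicity of $z$ in $f_a$. Applying \eqref{eq-open} to $h=\partial^\mu f/\partial x^\mu$ shows that $\sigma_y(z)$ has multiplicity at most $\mu$ in $f_y$. The multiplicities add up to $d$ in both fibers, so equality holds for every $z$.

For (2), let $G(y)\subseteq F(y)$ be the set of points of $Z_{\overline y}$. If $z\notin G(a)$, apply \eqref{eq-open} to an equation of $Z$ that does not vanish at $(a,z)$. This gives $\sigma_y(z)\notin G(y)$ near $a$. If $z\in G(a)$, then Lemma~\ref{lem-persist} for $Z$ gives a point of $G(y)$ in $D(z,\varepsilon)$, and this point must be $\sigma_y(z)$. Thus $G(y)=\sigma_y(G(a))$ near $a$.

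Since $\theta_i(y)=\sigma_y(\theta_i(a))$, all the data in (1) and (2) are locally constant on $S$. They take finitely many values. Writing elements of $C$ as pairs in $R^2$, we can define their level sets by first-order formulas over $R$, so these sets are semi-algebraic by Tarski--Seidenberg. As $S$ is semi-algebraically connected, the data are constant.
\end{proof}

To recover Collins's theorem for $P\in R[y_1,\ldots,y_n][x]$ with leading coefficient $c$, take $A=R[y_1,\ldots,y_n][1/c]$ and $J=\ideal{P/c}$.

\section{Analysis}\label{sec-analysis}

\subsection{Connection to Earlier Work}

\subsubsection{Chen's Proofs}
The proof in \cite{Che23} starts from the rank and signature formulas for the multivariate Hermite form and its specialization property (Lemmas 4.2 and 4.5 there). It then shows that constant rank forces constant signature, using the spectral theorem and Continuity of Roots (Lemma 5.3). This fixes the number of real points (Theorem 5.4). Finally it chooses a monic generator of $J$ (Lemma 5.6) and applies Continuity of Roots again. None of these results is used above. Hermite forms keep their role in Chen's algorithm, where they compute the sets on which $\#X_{\overline y}$ is constant.

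The sequel \cite{Che25} proves a covering theorem for more general morphisms. It uses characteristic polynomials of multiplication maps, as we do, together with subresultants and rational univariate representations, to reach the finite \'etale case. Its last step again invokes Continuity of Roots and refers to \cite{Col75,Che23} for details, so it does not shorten the proof of Theorem~\ref{thm-main}.

\subsubsection{The Classical Disk Argument}
The shortest earlier route we know is to reduce to one monic polynomial and then argue as in \cite[Section 5.1]{BPR06} or, over $\mathbb R$, as in \cite[Lemma 6.1]{Li26}. This is the closest relative of our proof. The disks, the count of distinct roots, the conjugation and the final appeal to connectedness all come from that argument.

There, however, Continuity of Roots is first used to place every root in a disk with the right total multiplicity, and the count serves only to exclude splitting. In Step 1 the count does both jobs: it excludes splitting, and it excludes roots outside the disks. This is what allows a single inequality to replace the theorem. Constancy of multiplicities becomes an optional consequence, Corollary~\ref{cor-more}(1).

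\subsubsection{Elementary Proofs of Continuity of Roots}
The inequality in Lemma~\ref{lem-persist} is an old one. It appears, for instance, in the proof of \cite[Theorem 4]{NR22}, and Nathanson and Ross note that it settles the case of simple roots \cite[Theorem 5]{NR22}. For multiple roots they need more: a separate estimate for perturbations of $x^d$, two lemmas on dividing out a linear factor, and an induction on the degree. Step 1 shows that a constant number of distinct roots serves as well as simplicity of the roots, so all of this can be omitted here.

In topological language, Step 1 is the known principle that a lower semi-continuous set-valued function with a fixed finite number of values is continuous; see \cite{BG18}.

\subsection{Comparison of Ingredients}

Table~\ref{tab-compare} lists what each route requires. The column ``Classical'' is the disk argument above, preceded by the reduction to a monic polynomial.

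\begin{table}[htbp]
\centering
\begin{tabular}{l|ccc}
\toprule
Ingredient & \cite{Che23} & Classical & Section~\ref{sec-proof}\\
\midrule
Hermite's rank and signature formulas & yes & no & no\\
Spectral theorem over $R$ & yes & no & no\\
Continuity of Roots & twice & once & no\\
Tracking of multiplicities & yes & yes & no\\
Tarski--Seidenberg & yes & yes & yes\\
\bottomrule
\end{tabular}
\medskip
\caption{Ingredients of three proofs of Theorem~\ref{thm-main}}\label{tab-compare}
\end{table}

In place of the first four rows, our proof has the displayed inequality of Lemma~\ref{lem-persist}. Its only analytic input is that polynomial functions are continuous. It therefore works directly over every real closed field, with no transfer from $\mathbb R$.

\end{document}
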